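\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem*{corintro}{Corollary}
\newtheorem*{ques}{Question}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PO}{\mathcal{P}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\la}{\lambda}
\newcommand{\dual}{^{\vee}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Ext}{Ext}
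\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Line bundles on homogeneous varieties of arbitrary rank]{Exceptional collections of line bundles on homogeneous varieties of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14F08; Secondary 14M15, 17B22, 20G15}

\begin{abstract}
Let $G$ be a split simple group of any rank over a field. For every projective homogeneous $G$-variety other than the Borel variety, we decide whether it has a full exceptional collection of line bundles: only certain iterated projective bundles in types $A$ and $C$ do. For semisimple groups we obtain the same classification unless a Borel variety of type $B_{2m}$ ($m\ge2$), $D$, $E$ or $F_4$ occurs as a factor. This extends the rank 2 classification of Ananyevskiy, Auel, Garibaldi and Zainoulline, and requires no computer calculation. We also construct, in every type $B_n$, a collection of line bundles of the expected length which is exceptional for the weak Bruhat order and spans a subgroup of odd index in $K_0$.
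\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $X$ be a projective homogeneous variety of a split semisimple group $G$ over a field $k$. The search for full exceptional collections in $\Db(X)$ began with the work of Be{\u\i}linson and Kapranov; its history is recounted in \cite[\S1.1]{KP}. Samokhin and van der Kallen \cite{SvdK} have shown that such a collection always exists. Much less is known if its members are required to be line bundles.

We use the conventions of \cite{AAGZ}. A family $\{E_w\}$ of objects of $\Db(X)$, indexed by a finite set with a partial order $\PO$, is \emph{$\PO$-exceptional} if $\Ext^*(E_w,E_w)=k$ for every $w$ and
\[
\Ext^*(E_w,E_{w'})=0\quad\text{whenever } w<_\PO w'.
\]
For a total order we speak of an \emph{exceptional collection}. The family is \emph{full} if it generates $\Db(X)$ as a triangulated category. It has the \emph{expected length} if its cardinality is the rank of $K_0(X)$.

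\begin{ques}
Which projective homogeneous varieties have an exceptional collection of line bundles of the expected length?
\end{ques}

The known examples come from Orlov's projective bundle theorem \cite{Orlov}; see \cite[\S4]{Sam} for type $C$. We call $X$ a \emph{tower} in the following two cases.
\begin{itemize}
\item $G$ has type $A_n$, and $X$ is the variety of flags
\[
V_1\subset V_2\subset\dots\subset V_a\subset V_b\subset V_{b+1}\subset\dots\subset V_n\subset k^{n+1}
\]
for some $0\le a<b\le n+1$.
\item $G$ has type $C_n$, and $X$ is the variety of isotropic flags $V_1\subset V_2\subset\dots\subset V_a\subset k^{2n}$ for some $a\le n$.
\end{itemize}
Here subscripts denote dimensions, and we count $B_2$ as $C_2$ and $D_3$ as $A_3$. We also regard a point as a tower. Every product of towers has a full exceptional collection of line bundles.

Ananyevskiy, Auel, Garibaldi and Zainoulline \cite{AAGZ} proved that there are no other examples when $G$ has rank at most 2. Their main case is the Borel variety of type $G_2$, which they treat by plane geometry and a computer search. They also showed that in rank 2 and characteristic zero, every Borel variety has a collection of line bundles of the expected length which is exceptional for the weak Bruhat order.

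\medskip
We extend both results to higher rank. Part~\ref{part1} is based on the structure of $K_0$. Its first theorem answers the question for all but one of the varieties of each simple group.

\begin{thmintro}\label{partial}
Let $G$ be a split simple group over a field, and let $X$ be a projective homogeneous $G$-variety other than the Borel variety. The following are equivalent:
\begin{enumerate}
\item $X$ has a full exceptional collection of line bundles;
\item $X$ has an exceptional collection of line bundles of the expected length;
\item the group $K_0(X)$ is generated by classes of line bundles;
\item $X$ is a tower.
\end{enumerate}
\end{thmintro}

On a Borel variety, line bundles always generate $K_0$. For these varieties we have the following existence result, whose new case is type $B_n$ with $n\ge3$.

\begin{thmintro}\label{bruhat}
Let $G$ be a split semisimple group over a field of characteristic zero whose simple factors have type $A$, $B$, $C$ or $G_2$. Let $\PO$ be the left weak Bruhat order on its Weyl group. Then the Borel variety $X$ of $G$ has a $\PO$-exceptional collection of line bundles of the expected length. Its classes are linearly independent and generate a subgroup of odd index in $K_0(X)$.
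\end{thmintro}

Part~\ref{part2} concerns total orders on Borel varieties. The obstruction found there persists after multiplication by another variety.

\begin{thmintro}\label{product}
Let $X$ be the Borel variety of a split simple group of type $G_2$, or of type $B_n$ with $n\ge3$ odd. Let $Y$ be any smooth projective geometrically connected variety such that $K_0(Y)$ has finite rank. Then every exceptional collection of line bundles on $X\times Y$ has length strictly less than $\operatorname{rank}K_0(X)\cdot\operatorname{rank}K_0(Y)$.
\end{thmintro}

Every projective homogeneous variety of a split semisimple group is a product of varieties of simple groups, which we call its \emph{factors}. Call a factor \emph{residual} if it is the Borel variety of type $B_{2m}$ ($m\ge 2$), $D_n$ ($n\ge4$), $E_6$, $E_7$, $E_8$ or $F_4$.

\begin{corintro}
Let $X$ be a projective homogeneous variety of a split semisimple group over a field. If $X$ has an exceptional collection of line bundles of the expected length, then each factor of $X$ is a tower or is residual.

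Suppose that $X$ has no residual factor, as is the case if $X$ has Picard rank at most $3$ or dimension at most $11$. Then $X$ has a full exceptional collection of line bundles if and only if it is a product of towers.
\end{corintro}

Under an additional hypothesis on the collection, no type has to be excluded. Say that a collection of line bundles is \emph{bounded} if it has members $\LL_-$ and $\LL_+$ such that $\LL\otimes\LL_-^{-1}$ and $\LL_+\otimes\LL^{-1}$ are globally generated for every member $\LL$.

\begin{thmintro}\label{bounded}
A projective homogeneous variety of a split simple group has a bounded exceptional collection of line bundles of the expected length if and only if it is a tower.
\end{thmintro}

Two problems are left open. We do not know whether a residual variety can have an unbounded exceptional collection of line bundles of the expected length. Nor do we know whether the index in Theorem~\ref{bruhat} can always be made equal to $1$, as it is in rank 2 by \cite{AAGZ}.

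\medskip
The idea of testing generation of $K_0$ is taken from \cite[\S4]{AAGZ}, where it is applied to the 3-dimensional quadric. A related obstruction in codimension 2 is recorded in \cite[Lem.~2.1]{LZZ}. Our use of the Dynkin index follows its known relation with the second step of the $\gamma$-filtration; see \cite{GZ}. The proof of Theorem~\ref{product} combines the helix operation \cite{BP} with a rank bound of the kind used for graphs by Haemers \cite{Haemers} and Blokhuis \cite{Blokhuis}. Altmann and Witt \cite[\S4]{AW} used helices together with reduction modulo a sublattice on toric varieties of Picard rank 2. For the structure of the collections that do exist on point--hyperplane flag varieties, see \cite{AHW} and \cite{Yang}.


\part{Grothendieck groups and existence results}\label{part1}

\section{Weights and Grothendieck groups}

We first fix notation and state the standard results that we use. We may and do assume that $G$ is simply connected. Parabolic subgroups are smooth.

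\begin{ntt}\label{weights}
Fix a split maximal torus and a Borel subgroup containing it. Write $\Lambda$ for the weight lattice, $\Pi$ for the set of simple roots, $W$ for the Weyl group and $\rho$ for the sum of the fundamental weights. A weight is \emph{singular} if some coroot vanishes on it.

The line bundles on the Borel variety are the bundles $\LL(\la)$ for $\la\in\Lambda$. We normalize them so that $\LL(\la)$ is globally generated exactly when $\la$ is dominant. The canonical bundle is $\LL(-2\rho)$. In any characteristic,
\begin{equation}\label{weyl}
\chi\bigl(\LL(\la),\LL(\mu)\bigr)=\prod_{\alpha>0}\frac{\alpha\dual(\mu-\la+\rho)}{\alpha\dual(\rho)},
\end{equation}
which is zero if and only if $\mu-\la+\rho$ is singular. In characteristic zero, Bott's theorem says that this is also equivalent to $\Ext^*(\LL(\la),\LL(\mu))=0$. See \cite[II.4, II.5]{Jantzen}.
\end{ntt}

\begin{ntt}\label{kzero}
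For $J\subseteq\Pi$, let $X_J=G/P_J$, where the Levi subgroup of $P_J$ has simple roots $J$. Thus $X_\emptyset$ is the Borel variety. Let $W_J$ be the Weyl group of $J$, and put
\[
\Lambda_J=\{\la\in\Lambda\mid\alpha\dual(\la)=0\text{ for all }\alpha\in J\},\qquad R(J)=\Z[\Lambda/\Lambda_J]^{W_J}.
\]
The quotient $\Lambda/\Lambda_J$ is the weight lattice of the root system with basis $J$, and $R(J)$ is the polynomial ring on its fundamental characters. Let $I(J)\subset R(J)$ be the kernel of the augmentation $\epsilon\colon e^\la\mapsto1$. Restriction of weights makes $R(J)$ an algebra over $R(\Pi)=\Z[\Lambda]^W$.

By \cite{Steinberg} and \cite{Panin}, there is a ring isomorphism
\begin{equation}\label{presentation}
K_0(X_J)\cong\Z[\Lambda]^{W_J}\big/I(\Pi)\,\Z[\Lambda]^{W_J},
\end{equation}
and this group is free of rank $|W/W_J|$. The classes of line bundles are the images of the $e^\la$ with $\la\in\Lambda_J$.
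\end{ntt}

\begin{ntt}\label{coordinates}
In types $B_n$ and $D_n$ we take $\Lambda=\Z^n\cup(\Z+\frac12)^n$, with standard basis vectors $\varepsilon_i$. The simple roots are $\varepsilon_{i+1}-\varepsilon_i$ for $1\le i<n$, together with $\varepsilon_1$ in type $B_n$ and $\varepsilon_1+\varepsilon_2$ in type $D_n$.

In type $B_n$ we then have $\rho=(\frac12,\frac32,\dots,n-\frac12)$. A weight $x$ is singular if and only if $x_i=0$ for some $i$, or $|x_i|=|x_j|$ for some $i\ne j$.
\end{ntt}

\begin{lem}\label{basis}
A full exceptional collection on $X_J$ has the expected length. An exceptional collection of the expected length is a $\Z$-basis of $K_0(X_J)$.
\end{lem}

\begin{proof}
The Gram matrix of an exceptional collection for the form $\chi$ is unitriangular. Its classes are therefore independent, which gives the first claim.

For the second, let $Q$ be the matrix of $\chi$ in a basis of $K_0(X_J)$, and let $M$ be the square matrix expressing the collection in that basis. Both are integral, and $(\det M)^2\det Q=1$. Hence $\det M=\pm1$.
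\end{proof}

\begin{lem}\label{towers}
A product of towers has a bounded full exceptional collection of line bundles.
\end{lem}

\begin{proof}
Such a variety is obtained from a point by repeatedly projectivizing vector bundles. In type $A$, choose $V_1,\dots,V_a$ in turn by adding a line. Then choose $V_n,\dots,V_b$ in turn, each as a hyperplane in the previous space that contains $V_a$. In type $C$, choose $V_{i+1}/V_i$ as a line in $V_i^\perp/V_i$.

Let $\pi\colon Z'\to Z$ be one of these projective bundles, of relative dimension $d$. After a twist from $Z$, we may assume that $\OO_\pi(1)$ is globally generated. Suppose that $\{\LL_i\}$ is a bounded full exceptional collection on $Z$. By \cite[Cor.~2.7]{Orlov}, the bundles $\pi^*\LL_i\otimes\OO_\pi(j)$ with $0\le j\le d$, suitably ordered, form a full exceptional collection on $Z'$. It is bounded by $\pi^*\LL_-$ and $\pi^*\LL_+\otimes\OO_\pi(d)$.
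\end{proof}

\section{Generation of $K_0$ by line bundles}

The proof of Theorem~\ref{partial} compares the representation ring of $G$ with that of the derived group of a Levi subgroup.

\begin{lem}\label{ideal}
If $K_0(X_J)$ is generated by line bundles, then $I(J)=I(\Pi)R(J)$.
\end{lem}

\begin{proof}
The span of $J$ meets $\Lambda_J$ only in $0$. Hence every $W_J$-orbit in $\Lambda$ maps bijectively to an orbit in $\Lambda/\Lambda_J$, and $\Z[\Lambda]^{W_J}\to R(J)$ is surjective. By \eqref{presentation} we obtain a surjection
\[
K_0(X_J)\longrightarrow R(J)/I(\Pi)R(J)
\]
which sends every line bundle to $1$. Under the hypothesis, the target is generated by $1$ as a group. The augmentation is then injective on it, which is the assertion.
\end{proof}

\begin{ntt}\label{dynkin}
For $\alpha\in J$ and $f=\sum c_\la e^\la\in R(J)$, put
\[
d_\alpha(f)=\tfrac12\sum c_\la\,\alpha\dual(\la)^2 .
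\]
This is compatible with restriction from $R(\Pi)$. Invariance under $s_\alpha$ shows that $d_\alpha(f)$ is an integer and that $\sum c_\la\alpha\dual(\la)=0$. Consequently
\begin{equation}\label{leibniz}
d_\alpha(fg)=d_\alpha(f)\epsilon(g)+\epsilon(f)d_\alpha(g).
\end{equation}

Suppose that $\Pi$ is connected, and let $\gamma\in\Pi$ be a long root. The $W$-invariant quadratic forms on the coroot lattice are proportional. So on $R(\Pi)$ we have
\begin{equation}\label{proportional}
d_\alpha=\ell_\alpha\, d_\gamma,\qquad\text{where }\ell_\alpha=\|\gamma\|^2/\|\alpha\|^2\in\{1,2,3\}.
\end{equation}
The positive generator $N(\Pi)$ of $d_\gamma(R(\Pi))=d_\gamma(I(\Pi))$ is the \emph{Dynkin index}. Its values are as follows; see \cite[Prop.~2.6]{LS}.
\[
\begin{array}{c|ccccc}
\Pi & A_n,\ C_n & B_n\ (n\ge3),\ D_n\ (n\ge4),\ G_2 & F_4,\ E_6 & E_7 & E_8\\ \hline
N(\Pi) & 1 & 2 & 6 & 12 & 60
\end{array}
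\]
\end{ntt}

\begin{lem}\label{connected}
Suppose that $\Pi$ is connected, $J\neq\emptyset$ and $I(J)=I(\Pi)R(J)$. Then $J$ is connected, and $N(J)=\ell_\alpha N(\Pi)$ for any root $\alpha$ of maximal length in $J$.
\end{lem}

\begin{proof}
Write a given $f\in I(J)$ as $\sum g_ih_i$ with $g_i\in I(\Pi)$ and $h_i\in R(J)$. Put $g=\sum\epsilon(h_i)g_i\in I(\Pi)$. By \eqref{leibniz},
\begin{equation}\label{lift}
d_\alpha(f)=d_\alpha(g)\quad\text{for all }\alpha\in J.
\end{equation}
Suppose that $\alpha$ and $\beta$ lie in different components of $J$. Take for $f$ the fundamental character attached to $\alpha$, minus its dimension. Then $d_\alpha(f)>0$ and $d_\beta(f)=0$, contrary to \eqref{proportional} and \eqref{lift}. So $J$ is connected.

Equation \eqref{lift} also gives $d_\alpha(I(J))\subseteq d_\alpha(I(\Pi))$, and restriction gives the opposite inclusion. If $\alpha$ has maximal length in $J$, these groups are $N(J)\Z$ and $\ell_\alpha N(\Pi)\Z$.
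\end{proof}

\begin{proof}[Proof of Theorem~\ref{partial}]
Lemmas~\ref{basis} and~\ref{towers} give $(4)\Rightarrow(1)\Rightarrow(2)\Rightarrow(3)$. Assume (3). We may suppose that $X=X_J$ with $\emptyset\ne J\ne\Pi$. By Lemma~\ref{ideal}, the conclusions of Lemma~\ref{connected} hold. We go through the types.

\medskip\noindent\textbf{Type $A_n$.}
Since $J$ is connected, the dimensions omitted from the flag are consecutive. So $X$ is a tower.

\medskip\noindent\textbf{Type $C_n$.}
Here $J$ has type $A$ or $C$, so $N(J)=1$ and $\ell_\alpha=1$. Thus $J$ is connected and contains the long simple root. So $X$ is a tower.

\medskip\noindent\textbf{Exceptional types.}
For $\Pi$ of type $G_2$, $F_4$, $E_6$, $E_7$, $E_8$, a proper connected subdiagram has Dynkin index at most $1$, $2$, $2$, $6$, $12$ respectively. In each case $N(J)<N(\Pi)$, a contradiction.

\medskip\noindent\textbf{Types $B_n$ ($n\ge3$) and $D_n$ ($n\ge4$).}
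Now $N(J)$ is even. Therefore $J$ is the subsystem on the first $m<n$ coordinates, of type $B_m$ with $m\ge3$ or $D_m$ with $m\ge4$ respectively. Consider the ring homomorphism
\[
\sigma\colon R(J)\to\Z,\qquad e^\la\mapsto(-1)^{2\la_1}.
\]
The ideal $I(J)$ is generated by the elements $f-\epsilon(f)$, where $f$ is a fundamental character. Such an element is sent to $-2\epsilon(f)$ if $f$ is a spin or half-spin character, and to $0$ otherwise. Hence $\sigma(I(J))$ is $2^{m+1}\Z$ in type $B$ and $2^m\Z$ in type $D$.

The same computation for $\Pi$ shows that $\sigma(I(\Pi)R(J))$ is $2^{n+1}\Z$ in type $B$ and $2^n\Z$ in type $D$. As $m<n$, this contradicts Lemma~\ref{ideal}.
\end{proof}

\section{The weak Bruhat order in type $B_n$}

In this section $X$ is the Borel variety of type $B_n$, and we use the coordinates of~\ref{coordinates}. We index the collection by a product of chains, whose order refines the weak order.

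\begin{ntt}\label{code}
Let $\mathcal A=\prod_{i=1}^n\{0,1,\dots,2i-1\}$, ordered coordinatewise. For $w\in W$, let $\Inv(w)$ be the set of positive roots made negative by $w$. The left weak order is given by inclusion of these sets. Put
\[
a_i(w)=\bigl|\Inv(w)\cap\{\varepsilon_i,\ \varepsilon_i\pm\varepsilon_1,\dots,\varepsilon_i\pm\varepsilon_{i-1}\}\bigr| .
\]
If $v=w^{-1}\rho$, then $a_i(w)$ counts the members of $\{0,\pm v_1,\dots,\pm v_{i-1}\}$ that exceed $v_i$. These numbers determine the relative order of $0,\pm v_1,\dots,\pm v_n$, and hence determine $w$. Since $|W|=2^nn!=|\mathcal A|$, the map $w\mapsto a(w)$ is an order-preserving bijection $W\to\mathcal A$.
\end{ntt}

\begin{ntt}\label{construction}
For $a\in\mathcal A$, define \emph{states} $s_1(a),\dots,s_{n+1}(a)\in\{0,1\}$ by $s_1(a)=0$ and
\[
s_{i+1}(a)=\begin{cases}0&\text{if }a_i=0,\\ 1&\text{if }a_i=2i-1,\\ s_i(a)&\text{otherwise.}\end{cases}
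\]
Define a weight $\mu(a)\in\Lambda$ by
\begin{equation}\label{mu}
\mu(a)_i=a_i+(i-1)\,s_i(a)-\tfrac12\,s_{n+1}(a).
\end{equation}
Our collection consists of the line bundles $\LL(-\mu(a))$.
\end{ntt}

\begin{prop}\label{singular}
If $a<b$ in $\mathcal A$, then $x=\rho+\mu(a)-\mu(b)$ is singular.
\end{prop}

\begin{proof}
Induction on $i$ shows that $s_i(a)\le s_i(b)$ for all $i$. Let $j$ be the first index with $a_j\ne b_j$, and put $d=b_j-a_j$. Then $1\le d\le 2j-1$, and $s_i(a)=s_i(b)$ for $i\le j$.

Suppose first that $s_{n+1}(a)<s_{n+1}(b)$. Then $x_i=i$ for $i<j$, while $x_j=j-d$ is an integer of absolute value at most $j-1$. So $x$ is singular.

Now suppose that $s_{n+1}(a)=s_{n+1}(b)$. Then $x_i=i-\frac12$ for $i<j$, and $x_j=j-\frac12-d$. If $d\le2j-2$, then $|x_j|=x_i$ for some $i<j$, and we are done.

The remaining case is $a_j=0$ and $b_j=2j-1$, so that $s_{j+1}(a)=0$ and $s_{j+1}(b)=1$. The final states agree, so there is an $m$ with $j<m\le n$ and
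\[
s_m(a)=0,\qquad s_m(b)=1,\qquad s_{m+1}(a)=s_{m+1}(b).
\]
If the common value is $0$, then $b_m=0$. If it is $1$, then $a_m=2m-1$. Since $a_m\le b_m$, both cases give $a_m=b_m$. Therefore
\[
x_m=m-\tfrac12-(m-1)=\tfrac12 .
\]
On the other hand $x_1=\frac12-(b_1-a_1)=\pm\frac12$. As $m>1$, the weight $x$ is singular.
\end{proof}

To prove independence we work modulo 2. For invertible variables $t_i$, put $y_i=t_i+t_i^{-1}$. Write $\mathsf e_l$ for the $l$-th elementary symmetric polynomial.

\begin{lem}\label{sheared}
Let
\[
C=\F_2[t_1^{\pm1},\dots,t_r^{\pm1}]\big/\bigl(\mathsf e_1(y),\dots,\mathsf e_r(y)\bigr).
\]
Let $S$ be a set of monomials in which, for every $j$, the exponent of $t_j$ runs over $2j$ consecutive integers. These integers may depend on the exponents of $t_1,\dots,t_{j-1}$. Then $S$ spans $C$.
\end{lem}

\begin{proof}
Let $C_j\subseteq C$ be the subring generated by $t_{j+1}^{\pm1},\dots,t_r^{\pm1}$, so that $C_0=C$ and $C_r=\F_2$. In $C[[u]]$ we have
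\[
\prod_{i\le j}(1+y_iu)=\prod_{i>j}(1+y_iu)^{-1}.
\]
Hence the symmetric polynomials in $y_1,\dots,y_j$ lie in $C_j$. The element $t_j$ is a root of $\prod_{i\le j}(u^2+y_iu+1)\in C_j[u]$, which is monic of degree $2j$ with constant term $1$. So any $2j$ consecutive powers of $t_j$ span $C_{j-1}$ over $C_j$. Apply this for $j=1,\dots,r$ in turn.
\end{proof}

\begin{prop}\label{modtwo}
The classes of the $\LL(-\mu(a))$, for $a\in\mathcal A$, form a basis of $K_0(X)\otimes\F_2$.
\end{prop}

\begin{proof}
It suffices to prove that they span. Put $t_i=e^{-\varepsilon_i}$ and $z_i=1+t_i$. Let $M$ be the subring of $K_0(X)\otimes\F_2$ generated by the $t_i^{\pm1}$. Then $K_0(X)\otimes\F_2=M+e^\eta M$ for any half-integral weight $\eta$.

The elements $\mathsf e_l(y)$ for $l\geq1$, and the spin character $\prod(e^{\varepsilon_i/2}+e^{-\varepsilon_i/2})$, are $W$-invariant and have even augmentation. By \eqref{presentation}, the following relations hold in $M$:
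\begin{equation}\label{relations}
\mathsf e_1(y)=\dots=\mathsf e_{n-1}(y)=0,\qquad z_1\cdots z_n=0.
\end{equation}

Let $M'\subseteq M$ be the span of the monomials $t^{\mu(a)}$ with $s_{n+1}(a)=0$. We claim that $M'=M$. Filter $M$ by the ideals $F_j=z_{j+1}\cdots z_nM$, so that $F_0=0$ and $F_n=M$. Multiplication by $z_{j+1}\cdots z_n$ maps $M/z_jM$ onto $F_j/F_{j-1}$. In $M/z_jM$ we have $t_j=1$ and $y_j=0$. By \eqref{relations}, this ring is a quotient of the ring $C$ of Lemma~\ref{sheared} in the $n-1$ variables $t_i$, $i\neq j$.

Consider the elements
\begin{equation}\label{elements}
\prod_{i\le j}t_i^{\,a_i+(i-1)s_i(a)}\ \prod_{i>j}z_i\,t_i^{\,c_i},
\end{equation}
where $0\le a_i\le2i-1$ for $i<j$, where $a_j=0$, and where $0\le c_i\le2i-3$ for $i>j$. This makes sense because $s_i(a)$ depends only on $a_1,\dots,a_{i-1}$. For $i>j$, the variable $t_i$ is the $(i-1)$-st variable of $C$, and $c_i$ takes $2(i-1)$ values. By Lemma~\ref{sheared}, the elements \eqref{elements} span $F_j/F_{j-1}$.

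When \eqref{elements} is expanded, the exponent of $t_i$ for $i>j$ is some $a_i\in\{0,\dots,2i-2\}$. Since $a_j=0$, the resulting $a\in\mathcal A$ has $s_{j+1}(a)=\dots=s_{n+1}(a)=0$. The corresponding monomial is therefore $t^{\mu(a)}$, and it lies in $M'$. This proves the claim.

Finally, put $\bar a_i=2i-1-a_i$. Then $s_i(\bar a)=1-s_i(a)$ for $i\ge2$, and hence
\[
\mu(\bar a)_i=3i-\tfrac52-\mu(a)_i\qquad(1\le i\le n).
\]
So the classes with final state $1$ are obtained from those with final state $0$ by dualizing and then multiplying by $e^\eta$, for one fixed half-integral $\eta$. Duality preserves $M$, so these classes span $e^\eta M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bruhat}]
In type $B_n$, attach $\LL(-\mu(a(w)))$ to $w\in W$. This collection is $\PO$-exceptional by \ref{weights}, \ref{code} and Proposition~\ref{singular}. It spans a subgroup of odd index by Proposition~\ref{modtwo}.

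In types $A$ and $C$, index the collection of Lemma~\ref{towers} by a linear extension of $\PO$. In type $G_2$, a $\PO$-exceptional basis of $K_0(X)$ consisting of line bundles is constructed in \cite[\S3]{AAGZ}.

For a product of simple groups, the weak order is the product of the weak orders, and $K_0$ is the tensor product of the groups $K_0$ of the factors. By the K\"unneth formula, exterior tensor products of the collections above have the required properties.
\end{proof}


\part{Nonexistence results for Borel varieties}\label{part2}

In this part $G$ is simple, the base field is arbitrary, and $X$ denotes the Borel variety unless stated otherwise.

\section{Counting weights in cosets}

We bound the number of weights of an exceptional collection in each coset of a sublattice. When the bounds add up to the expected length, a collection of that length must attain all of them. Serre duality then constrains the sublattice.

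\begin{dfn}
Let $\Lambda'\subseteq\Lambda$ be a subgroup of finite index. A \emph{test function of rank at most $r$} on $\Lambda'$ is a function $f\colon\Lambda'\to\C$ such that
\begin{enumerate}
\item $f(0)\ne0$;
\item $f(\delta)=0$ whenever $\delta+\rho$ is singular;
\item the translates of $f$ span a vector space of dimension at most $r$.
\end{enumerate}
\end{dfn}

Let $Y$ be as in Theorem~\ref{product}, and let $m$ be the rank of $K_0(Y)$. Since $X$ is cellular, every line bundle on $X\times Y$ has the form $\LL(\la)\boxtimes\MM$. We call $\la$ its \emph{weight}.

\begin{lem}\label{rank}
Suppose that $\Lambda'$ has a test function of rank at most $r$. Then an exceptional collection of line bundles on $X\times Y$ has at most $rm$ members whose weights lie in any given coset of $\Lambda'$.
\end{lem}

\begin{proof}
List these members in order as $\LL(\la_i)\boxtimes\MM_i$, for $1\le i\le N$. Consider the matrix
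\[
H=\bigl(f(\la_j-\la_i)\,\chi(\MM_i,\MM_j)\bigr)_{i,j}.
\]
For $i<j$ we have $\chi(\LL(\la_i),\LL(\la_j))\,\chi(\MM_i,\MM_j)=0$. By \eqref{weyl}, either $\la_j-\la_i+\rho$ is singular or $\chi(\MM_i,\MM_j)=0$. In both cases $H_{ij}=0$. Each member is exceptional, so $\chi(\MM_i,\MM_i)=1$ and $H_{ii}=f(0)\neq0$. Thus $H$ has rank $N$.

The rows of the matrix $(f(\la_j-\la_i))$ are the values of translates of $f$ at the points $\la_j-\la_1$. So this matrix has rank at most $r$. The matrix $(\chi(\MM_i,\MM_j))$ has rank at most $m$. Their entrywise product $H$ is a submatrix of their Kronecker product, and therefore $N\le rm$.
\end{proof}

\begin{prop}\label{helix}
Suppose that $\Lambda'$ has a test function of rank at most $r$, that $r\cdot[\Lambda:\Lambda']=|W|$, and that $2\rho\notin\Lambda'$. Then every exceptional collection of line bundles on $X\times Y$ has length less than $|W|\,m$.
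\end{prop}

\begin{proof}
Otherwise there is such a collection $E_1,\dots,E_N$ with $N=|W|\,m$. By Lemma~\ref{rank}, every coset of $\Lambda'$ contains the weights of exactly $rm$ members.

Let $\omega$ be the canonical bundle of $X\times Y$. By Serre duality, $\Ext^*(E_j,E_1\otimes\omega)$ is dual up to shift to $\Ext^*(E_1,E_j)$, which vanishes for $j>1$. Hence
\[
E_2,\ \dots,\ E_N,\ E_1\otimes\omega
\]
is again an exceptional collection of line bundles. Its weights are those of the first collection, except that $\la_1$ is replaced by $\la_1-2\rho$. This weight lies in a different coset, which now contains $rm+1$ weights. That contradicts Lemma~\ref{rank}.
\end{proof}

\section{Two test functions}

In both of the following cases, $\Lambda'$ is the lattice spanned by the long roots. We use one observation to bound ranks. If $\psi$ is a character of $\Lambda'$ and $l$ is an affine function, then all translates of $\psi\, l$ lie in the span of $\psi\, l$ and $\psi$.

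\begin{lem}\label{testG}
In type $G_2$ there is a subgroup $\Lambda'$ of index $3$, not containing $2\rho$, with a test function of rank at most $4$.
\end{lem}

\begin{proof}
Write weights as pairs $(a,b)$ in the basis of fundamental weights, the first simple root being short. The values of the positive coroots on $(a,b)$ are
\[
a,\quad a+3b,\quad 2a+3b,\qquad b,\quad a+b,\quad a+2b.
\]
Let $\Lambda'$ consist of the weights whose first coordinate is divisible by $3$. It does not contain $2\rho=(2,2)$.

For $\delta\in\Lambda'$, write $\delta+\rho=(a,b)$. Then $a\equiv1\pmod3$, so the first three values above are nonzero. Thus $\delta+\rho$ is singular exactly when one of the integers
\[
p_0=b,\qquad p_1=a+b,\qquad p_2=-a-2b
\]
is zero. They satisfy $p_0+p_1+p_2=0$ and $p_i\equiv b+i\pmod 3$. In particular, exactly one of them is divisible by $3$. Define $f(\delta)$ to be that one.

If $\delta+\rho$ is singular, then $f(\delta)=0$. At $\delta=0$ we have $(p_0,p_1,p_2)=(1,2,-3)$, so $f(0)=-3$. If $\zeta$ is a primitive cube root of unity, then
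\[
f(\delta)=\frac13\sum_{j=0}^2\zeta^{jb}\bigl(p_0+\zeta^jp_1+\zeta^{2j}p_2\bigr).
\]
The term with $j=0$ vanishes. Each of the other two is a character times an affine function, so the rank is at most $4$.
\end{proof}

\begin{lem}\label{testB}
In type $B_n$ with $n\ge3$ odd, there is a subgroup $\Lambda'$ of index $4$, not containing $2\rho$, with a test function of rank at most $2^{n-2}n!$.
\end{lem}

\begin{proof}
Let $\Lambda'\subset\Z^n$ consist of the vectors with even coordinate sum. The coordinates of $2\rho$ have odd sum $n^2$, so $2\rho\notin\Lambda'$.

Let $W'\subset W$ be the Weyl group of type $D_n$. It has order $2^{n-1}n!$ and preserves $\Lambda'$. With $\ii=\sqrt{-1}$, put
\[
F(x,\tau)=\sum_{w\in W'}\sgn(w)\exp\bigl(\ii\langle x,w\tau\rangle\bigr),\qquad x\in\Lambda,\ \tau\in\C^n.
\]
A weight $x\in\rho+\Lambda'$ has no zero coordinate. If it is singular, it is therefore fixed by a reflection in $W'$, and $F(x,\cdot)$ vanishes identically.

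We have $\rho=(0,1,\dots,n-1)+(\frac12,\dots,\frac12)$. So Weyl's character formula for a half-spin representation in type $D_n$ gives
\begin{equation}\label{halfspin}
F(\rho,\tau)=c\prod_{j<l}(\cos\tau_l-\cos\tau_j)\cdot\Bigl(\prod_j\cos\frac{\tau_j}2+\ii^n\prod_j\sin\frac{\tau_j}2\Bigr)
\end{equation}
with a constant $c\ne0$. Write $n=2q+3$, choose $0<\theta_1<\dots<\theta_q<\pi/2$, and put
\[
\tau^0=\bigl(0,\ \pi,\ \tfrac\pi2,\ \theta_1,\ \pi-\theta_1,\ \dots,\ \theta_q,\ \pi-\theta_q\bigr).
\]
At $\tau^0$ the first product in \eqref{halfspin} is nonzero. The last factor vanishes there, and its derivative with respect to $\tau_2$ is $-\frac12\prod_{j\ne2}\cos(\tau^0_j/2)\ne0$. Hence the differential of $F(\rho,\cdot)$ at $\tau^0$ is nonzero.

Define $u\in W'$ by
\[
u(\tau)=(\tau_2,\ -\tau_1,\ -\tau_3,\ -\tau_5,\ -\tau_4,\ \dots,\ -\tau_n,\ -\tau_{n-1}).
\]
It has order $4$, and $u\tau^0-\tau^0\in(\pi,\dots,\pi)+2\pi\Z^n$. It follows that
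\begin{equation}\label{samechar}
\exp\bigl(\ii\langle\delta,wu\tau^0\rangle\bigr)=\exp\bigl(\ii\langle\delta,w\tau^0\rangle\bigr)\qquad(\delta\in\Lambda',\ w\in W').
\end{equation}
The eigenvectors of $u$ span $\C^n$. So we can choose an eigenvector $\xi$ along which the derivative of $F(\rho,\cdot)$ at $\tau^0$ is nonzero. Let $f(\delta)$ be the derivative of $F(\delta+\rho,\cdot)$ at $\tau^0$ along $\xi$:
\[
f(\delta)=\ii\sum_{w\in W'}\sgn(w)\,\langle\delta+\rho,w\xi\rangle\,\exp\bigl(\ii\langle\delta+\rho,w\tau^0\rangle\bigr).
\]
Then $f(0)\neq0$, and $f(\delta)=0$ when $\delta+\rho$ is singular. Each summand is a character of $\Lambda'$ times an affine function. By \eqref{samechar} and the choice of $\xi$, the summands for $w$ and $wu$ are proportional. The rank is therefore at most $2\cdot|W'|/4=2^{n-2}n!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{product}]
The rank of $K_0(X)$ is $|W|$. It equals $3\cdot4$ in type $G_2$ and $4\cdot2^{n-2}n!$ in type $B_n$. Apply Proposition~\ref{helix} to the subgroups of Lemmas~\ref{testG} and~\ref{testB}.
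\end{proof}

\begin{proof}[Proof of the Corollary]
Let $X=\prod X_i$ be the decomposition into factors. Suppose that $X$ has an exceptional collection of line bundles of the expected length. By Lemma~\ref{basis}, line bundles generate $K_0(X)$.

Rational points of the other factors give a section $X_i\to X$ of the projection. Restriction along it is surjective on $K_0$, so line bundles generate $K_0(X_i)$. By Theorem~\ref{partial}, each $X_i$ is a tower or a Borel variety. The Borel varieties of types $A$ and $C$ are towers. Those of type $G_2$, and of type $B_n$ with $n\ge3$ odd, are excluded by Theorem~\ref{product} with $Y=\prod_{j\ne i}X_j$. All the others are residual.

The second assertion now follows from Lemmas~\ref{basis} and~\ref{towers}. Note that a residual variety has Picard rank at least $4$ and dimension at least $12$.
\end{proof}

\begin{rem}
Theorem~\ref{partial} and the case $Y=\operatorname{Spec}k$ of Theorem~\ref{product} recover the nonexistence theorem of \cite{AAGZ} for the three varieties of type $G_2$. On the Borel variety our argument bounds the length by $11$. It does not recover the sharp bound $10$ proved in \cite[Part~2]{AAGZ}.
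\end{rem}

\section{Bounded collections}

We end with a constraint on the weights which holds for every residual variety.

\begin{prop}\label{quadric}
Suppose that $G$ is not of type $A$ or $C$. Let $S\subseteq\Lambda$ be such that the $\LL(\la)$ with $\la\in S$ span $K_0(X)\otimes\F_2$. Then no nonzero polynomial of degree at most $2$ on $\Lambda\otimes\Q$ vanishes on $S$.
\end{prop}

\begin{proof}
Let $\mathcal Q$ be the group of polynomials of degree at most $2$ which take integer values on $\Lambda$. The simple coroots are coordinates on $\Lambda$, so $\mathcal Q$ is generated by
\[
1,\qquad\alpha\dual,\qquad\tfrac12\alpha\dual(\alpha\dual-1),\qquad\alpha\dual\beta\dual\qquad(\alpha,\beta\in\Pi).
\]
Regard $h\in\mathcal Q$ as the linear form $e^\la\mapsto h(\la)$ on $\Z[\Lambda]$. On an element $g\in I(\Pi)$, the four kinds of generators take the values
\[
0,\qquad0,\qquad d_\alpha(g),\qquad\beta\dual(\alpha)\,d_\alpha(g).
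\]
For the last value, replace $\la$ by $s_\alpha\la$ in the defining sum and average the two expressions. All these numbers are even, by~\ref{dynkin}.

The group $\mathcal Q$ is stable under translation by $\Lambda$. So every $h\in\mathcal Q$ is even on the whole ideal $I(\Pi)\Z[\Lambda]$. By \eqref{presentation}, the rule $[\LL(\la)]\mapsto h(\la)\bmod2$ defines a linear form on $K_0(X)\otimes\F_2$.

Suppose that a nonzero rational polynomial of degree at most $2$ vanishes on $S$. Rescale it so that it lies in $\mathcal Q$ and takes some odd value. The associated linear form is nonzero and kills a spanning set, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bounded}]
By Lemma~\ref{towers} and Theorem~\ref{partial}, it remains to exclude the Borel variety of a group which is not of type $A$ or $C$. Suppose that $S$ is the set of weights of a bounded exceptional collection of the expected length on it. Let $\la_-$ and $\la_+$ be the weights of $\LL_-$ and $\LL_+$.

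The weight $\delta=\la_+-\la_-$ is dominant, and it is nonzero because $|S|>1$. Since $\Hom(\LL_-,\LL_+)\ne0$, the bundle $\LL_+$ precedes $\LL_-$. By \eqref{weyl}, the weight $\rho-\delta$ is singular. So $\delta-\rho$ is not strictly dominant, that is, $\alpha\dual(\delta)\le1$ for some simple root $\alpha$.

Put $c=\alpha\dual(\la_-)$. For $\la\in S$, both $\la-\la_-$ and $\la_+-\la$ are dominant, so $\alpha\dual(\la)\in\{c,c+1\}$. Thus $(\alpha\dual-c)(\alpha\dual-c-1)$ vanishes on $S$. This contradicts Lemma~\ref{basis} and Proposition~\ref{quadric}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHW}
K.~Altmann, A.~Hochenegger and F.~Witt, \emph{Exceptional sequences of line bundles on projective bundles}, arXiv:2303.10924.

\bibitem{AW}
K.~Altmann and F.~Witt, \emph{The structure of exceptional sequences on toric varieties of Picard rank two}, arXiv:2112.14637.

\bibitem{AAGZ}
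A.~Ananyevskiy, A.~Auel, S.~Garibaldi and K.~Zainoulline, \emph{Exceptional collections of line bundles on projective homogeneous varieties}, Adv. Math. \textbf{236} (2013), 111--130; arXiv:1207.3334.

\bibitem{Blokhuis}
A.~Blokhuis, \emph{On the Sperner capacity of the cyclic triangle}, J. Algebraic Combin. \textbf{2} (1993), 123--124.

\bibitem{BP}
A.~Bondal and A.~Polishchuk, \emph{Homological properties of associative algebras: the method of helices}, Russian Acad. Sci. Izv. Math. \textbf{42} (1994), 219--260.

\bibitem{GZ}
S.~Garibaldi and K.~Zainoulline, \emph{The $\gamma$-filtration and the Rost invariant}, J. Reine Angew. Math. \textbf{696} (2014), 225--244.

\bibitem{Haemers}
W.~Haemers, \emph{On some problems of Lov\'asz concerning the Shannon capacity of a graph}, IEEE Trans. Inform. Theory \textbf{25} (1979), 231--232.

\bibitem{Jantzen}
J.~C. Jantzen, \emph{Representations of algebraic groups}, second ed., Amer. Math. Soc., 2003.

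\bibitem{KP}
A.~Kuznetsov and A.~Polishchuk, \emph{Exceptional collections on isotropic Grassmannians}, J. Eur. Math. Soc. \textbf{18} (2016), 507--574.

\bibitem{LS}
Y.~Laszlo and C.~Sorger, \emph{The line bundles on the moduli of parabolic $G$-bundles over curves and their sections}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{30} (1997), 499--525.

\bibitem{LZZ}
X.~Lin, N.~Zhang and S.~Zhang, \emph{Stably irrational varieties with full exceptional collections}, arXiv:2612.20802.

\bibitem{Orlov}
D.~Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Russian Acad. Sci. Izv. Math. \textbf{41} (1993), 133--141.

\bibitem{Panin}
I.~Panin, \emph{On the algebraic $K$-theory of twisted flag varieties}, $K$-Theory \textbf{8} (1994), 541--585.

\bibitem{Sam}
A.~Samokhin, \emph{Some remarks on the derived categories of coherent sheaves on homogeneous spaces}, arXiv:math/0612800.

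\bibitem{SvdK}
A.~Samokhin and W.~van der Kallen, \emph{Highest weight category structures on $\mathrm{rep}(B)$ and full exceptional collections on generalized flag varieties over $\mathbb Z$}, arXiv:2407.13653.

\bibitem{Steinberg}
R.~Steinberg, \emph{On a theorem of Pittie}, Topology \textbf{14} (1975), 173--177.

\bibitem{Yang}
L.~Yang, \emph{Exceptional sequences of line bundles on $\mathrm{Fl}(1,\ell;\ell+1)$}, arXiv:2611.17782.

\end{thebibliography}

\end{document}
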